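\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Play}{\mathrm{Play}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\QM}{\textsc{Q-Matrix}}
\newcommand{\QZ}{\textsc{Q$_0$-Matrix}}

\title{\bf Recognizing Q-Matrices and Stable Equilibria Is $\Pi_2^P$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
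Linear complementarity is a basic model in optimization and game theory. A square matrix is a
Q-matrix if its linear complementarity problem has a solution for every right-hand side, and a
usable test for this property has been sought since the 1970s. We treat the question as a game in
which a leader picks the right-hand side and a follower looks for a solution. We prove that
recognizing Q-matrices is $\Pi_2^P$-complete, even for nondegenerate matrices that have small
integer entries and are triangular apart from one row and one column. We then obtain the same
classification for Q$_0$-matrices, for absolute value equations, for surjectivity of ReLU networks,
and for strategic stability in two-player games.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many equilibrium conditions say that, of two nonnegative quantities, at least one must vanish: a good
in excess supply has price zero, and a suboptimal strategy is not played. When the quantities are
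related linearly, we obtain the \emph{linear complementarity problem} (LCP). Given a matrix $M$ and
a vector $q$, it asks for vectors $w,z\ge 0$ with $w=q+Mz$ and $w^\top z=0$. The LCP captures linear
programming, the optimality conditions of quadratic programming, and equilibria of two-player
games~\citep{CPS92}.

Typically $M$ describes a system, while $q$ describes costs or loads that come from the outside. One
would therefore like to know whether a solution exists no matter what $q$ is. If the solution is
also required to be unique, the answer is classical: all principal minors of $M$ must be
positive~\citep{STW58,Mur72}. Matrices that guarantee existence alone are called \emph{Q-matrices},
and for them no comparable description has been found. They have been studied at least since the
work of Murty~\citep{Mur72} in 1972. Many sufficient conditions are known, as are some finite but
very expensive tests~\citep{NS98,DM99}.

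A similar question arises in game theory. Kohlberg and Mertens~\citep{KM86} argued that a prediction
should be trusted only if it survives every sufficiently small pattern of mistakes by the players.
Here, too, an equilibrium has to exist for all values of an external parameter.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
\bf Property & \bf Complexity & \bf Reference\\
\midrule
LCP solvable for a given $q$ & NP-c & \citep{Chu89}\\
LCP uniquely solvable for all $q$ (P-matrix) & coNP-c & \citep{Cox94}\\
All principal submatrices are Q-matrices & coNP-c & \citep{Cot80,Tse00}\\
\midrule
LCP solvable for all $q$ (Q-matrix) & $\Pi_2^P$-c & Thm.~\ref{thm:main}\\
LCP solvable whenever feasible (Q$_0$-matrix) & $\Pi_2^P$-c & Thm.~\ref{thm:main}\\
ReLU network with one hidden layer is surjective & $\Pi_2^P$-c & Thm.~\ref{thm:maps} (i)\\
$Ax+|x|=b$ solvable for all $b$ & $\Pi_2^P$-c & Thm.~\ref{thm:maps} (ii)\\
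Strategic stability with two players & $\Pi_2^P$-c & Thm.~\ref{thm:stable}\\
\bottomrule
\end{tabular}
\caption{Earlier results (top) and our results (bottom); ``-c'' stands for ``-complete''.}
\label{tab:results}
\end{table}

\paragraph{Our Contribution.}
We show that recognizing Q-matrices is $\Pi_2^P$-complete. Hence, unless the polynomial hierarchy
collapses, neither the Q-matrices nor the remaining matrices can be characterized by short
certificates that are checkable in polynomial time. The result holds for matrices that differ from a
triangular matrix in one row and one column, although the triangular case is trivial. We use it to
classify several other problems, including strategic stability in two-player games; see
Table~\ref{tab:results}.

Our reduction resembles a construction of Elkind, Gan, Obraztsova, Rabinovich and Voudouris~\citep{EGORV19},
who study elections in which an attacker corrupts some districts and a defender recounts some of
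them. Their $\Sigma_2^P$-hardness proof needs a bilevel version of {\sc Subset Sum} in which both
players draw from one pool, so the leader can tamper with the numbers intended for the follower.
They supply each choice in several copies and require certain totals to balance. Whatever the leader
takes, the follower can complete it to a legal move, and so the leader's only real influence is the
intended one.

We meet an extreme form of the same difficulty: by choosing $q$, the leader shifts every equation of
every gadget. He has no budget, so copies cannot outnumber him. We therefore use
two \emph{tests}. If the leader fails a test, the follower wins by the intermediate value theorem.
If he passes both, a balance identity among four copies of each universal variable shows that at
least one value of this variable remains available to her. We borrow the leader--follower viewpoint
of~\citep{EGORV19}, but do not rely on any of its theorems.

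\paragraph{Related Work.}
The monograph of Cottle, Pang and Stone~\citep{CPS92} covers the theory of the LCP. Q-matrices have
been characterized within special classes, such as nonnegative matrices~\citep{Mur72} and matrices
with nonnegative principal minors~\citep{AC79}. Kelly and Watson~\citep{KW79} study the general case
as a covering problem on the sphere. The work closest to ours is that of Naiman and
Stone~\citep{NS98} and of De Loera and Morris~\citep{DM99}, who give recognition algorithms based on
homology and on polyhedral geometry, respectively. Neither algorithm runs in polynomial time.
Coxson~\citep{Cox94} and Tseng~\citep{Tse00} prove that several neighboring matrix classes are
coNP-complete. To the best of our knowledge, the complexity of recognizing Q-matrices was open, and
no hardness beyond the first level of the polynomial hierarchy was known.

A leader who picks a real vector also appears in the $\Pi_2^P$-hardness results for the covering
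radius of lattices~\citep{HR12,Val26} and for linear discrepancy~\citep{Man21}. There the follower
only has to get close to the leader's vector, whereas ours has to hit it exactly. Froese, Grillo and
Skutella~\citep{FGS25} show that surjectivity is NP-hard for ReLU networks with a single output.

Among equilibrium refinements, verifying trembling hand perfection is NP-hard with three
players~\citep{HMS10}, verifying properness is NP-complete with two~\citep{HL18}, and the existence
of an evolutionarily stable strategy is $\Sigma_2^P$-complete~\citep{Con19}. Vermeulen and
Jansen~\citep{VJ05} compute stable sets of two-player games by polyhedral methods, and our upper
bound for stability is in the same spirit. We do not know of an earlier completeness result for this
concept.

Three further ingredients of our proofs are classical. Following a path of almost complementary
points is the basis of Lemke's algorithm~\citep{Lem65}. Our balance identity is a trade between two
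pairs of coalitions, as in the theory of weighted voting~\citep{TZ92}. The passage from LCPs to
two-player games uses imitation games~\citep{MT10}.

\section{The Model}\label{sec:model}
Let $M$ be a rational $N\times N$ matrix and let $q\in\R^N$. A \emph{solution} of $\LCP(q,M)$ is a
vector $z$ such that
$$
z\ge 0,\qquad w=q+Mz\ge 0,\qquad w^\top z=0 .
$$
The problem is \emph{feasible} if some $z$ meets the first two conditions. We call $M$ a
\emph{Q-matrix} if $\LCP(q,M)$ has a solution for every $q\in\R^N$, and a \emph{Q$_0$-matrix} if it
has a solution whenever it is feasible. We say that $M$ is \emph{nondegenerate} if all of its
principal minors are nonzero, and \emph{bordered triangular} if deleting its first row and first
column leaves a lower triangular matrix.

For a real number $a$, let $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$, so that $a=a^+-a^-$ and
$|a|=a^++a^-$. We apply this notation to vectors coordinatewise. The pairs $z,w\ge0$ with
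$w^\top z=0$ are exactly the pairs $(x^+,x^-)$ with $x\in\R^N$. Thus $M$ is a Q-matrix if and only if
the map
$$
F_M(x)=x^--Mx^+
$$
is onto $\R^N$. The images of the $2^N$ closed orthants under $F_M$ are the \emph{complementary
cones}; each of them is generated by $N$ columns of the matrices $I$ and $-M$. We think of a
\emph{leader} who chooses the right-hand side and a \emph{follower} who then looks for a solution.

\begin{example}\label{ex:small}
Consider the following equations in two real variables $\rho$ and $x$:
$$
|x|=\rho^++b_1,\qquad \rho^-=x+b_0 .
$$
Solving for $\rho^-$ and $x^-$ turns them into the LCP with
$M=\left(\begin{smallmatrix}-1&2\\ 1&-1\end{smallmatrix}\right)$ and $q=(b_0-b_1,b_1)$. If
$b_1\le0$, the first equation holds on the curve $\rho=|x|-b_1$, $x\in\R$. If $b_1>0$, it holds on
the curve $x=\rho^++b_1$, $\rho\in\R$. On either curve $x-\rho^-$ takes all real values, so the
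follower can satisfy the second equation as well. Hence $M$ is a Q-matrix.

Now replace $x$ by $|x|$ in the second equation. The leader wins with $b_1=-1$ and $b_0=1$, because
the first equation forces $\rho>0$ and the second forces $\rho<0$. \hfill\qed
\end{example}

Our main decision problems are the following.
\begin{itemize}
\item \QM: Given a rational square matrix $M$, is it a Q-matrix?
\item \QZ: Given a rational square matrix $M$, is it a Q$_0$-matrix?
\end{itemize}
All reductions are polynomial-time many-one reductions. They start from the following problem, which
is $\Pi_2^P$-complete~\citep{Sto76,Wra76}.

\begin{definition}[$\forall\exists$-{\sc Sat}]\label{def:sat}
The input is a 3-CNF formula $\psi(u_1,\dots,u_k,y_1,\dots,y_\ell)$ with $k\ge1$. The answer is yes
if for every truth assignment to $u_1,\dots,u_k$ some truth assignment to $y_1,\dots,y_\ell$
satisfies $\psi$.
\end{definition}

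For our upper bounds we need a standard fact about rational polyhedra in $\R^N$. The \emph{facet
complexity} of such a polyhedron is the least $\varphi\ge N$ such that it is defined by linear
inequalities of encoding length at most $\varphi$ each; their number is not restricted. Its
\emph{vertex complexity} is the least $\nu\ge N$ such that it equals
$\mathrm{conv}(V)+\mathrm{cone}(W)$ for finite sets $V,W$ of vectors of encoding length at most $\nu$
each. These quantities satisfy $\nu\le4N^2\varphi$ and $\varphi\le4N^2\nu$
\citep[Theorem~10.2]{Sch86}.

\section{Q-Matrices}\label{sec:q}
We begin with the triangular case, which is folklore.

\begin{proposition}\label{prop:triangular}
A lower triangular matrix is a Q-matrix if and only if its diagonal entries are positive.
\end{proposition}

\begin{proof}
If the diagonal is positive, we can determine $z_1,z_2,\dots$ one at a time. Otherwise, let $j$ be the
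first index with $M_{jj}\le0$, and take $q_j=-1$ and $q_i=1$ for $i\ne j$. By induction, a solution
has $z_i=0$ for all $i<j$. But then $w_j=-1+M_{jj}z_j<0$.
\end{proof}

In general the leader chooses from a continuum of vectors. The next lemma, which we prove in the
appendix, lets us assume that his choice has a short description.

\begin{lemma}\label{lem:short}
Let $P,K_1,\dots,K_r\subseteq\R^N$ be rational polyhedra of facet complexity at most $\varphi$. If
$P\setminus(K_1\cup\dots\cup K_r)$ is nonempty, then it contains a rational point whose encoding
length is bounded by a polynomial in $\varphi$ that does not depend on $r$.
\end{lemma}

We now show that adding one row and one column to a triangular matrix makes the problem as hard as
it can be.

\begin{theorem}\label{thm:main}
\QM{} and \QZ{} are $\Pi_2^P$-complete. They remain so for matrices that are bordered triangular,
nondegenerate, and have all entries in $\{-4,\dots,4\}$.
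\end{theorem}

\begin{proof}
The vectors $q$ for which $\LCP(q,M)$ has a solution form the union of the complementary cones. The
vectors for which it is feasible form the cone $P$ generated by all columns of $I$ and $-M$. All of
these cones have polynomial vertex complexity, and hence polynomial facet complexity. By
Lemma~\ref{lem:short}, it suffices to check the vectors $q$ of polynomial encoding length in $\R^N$
(for \QM) or in $P$ (for \QZ). Membership in $P$ is a linear program, and solvability is verified by
guessing a complementary cone and solving a linear program. Thus both problems are in $\Pi_2^P$.

For hardness we reduce from $\forall\exists$-{\sc Sat}; see Definition~\ref{def:sat}. We first describe
a system of equations, and then explain why it is an LCP.

\paragraph{The system.}
Given $\psi$, we introduce the following real variables, which we call \emph{main variables}:
\begin{itemize}
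\item four \emph{copies} $c_{i1},c_{i2},c_{i3},c_{i4}$ for each $i\in[k]$, where the first two stand
for ``$u_i$ is true'' and the last two stand for ``$u_i$ is false'';
\item a variable $y_j$ for each $j\in[\ell]$;
\item a \emph{switch} $t$;
\item a \emph{guard} $s_i$ for each $i\in[k]$.
\end{itemize}
Let $X$ be the set of main variables, and let $X_0=X\setminus\{s_1,\dots,s_k\}$. We read a sign vector
$\sigma\in\{+1,-1\}^X$ as a truth assignment, with $+1$ meaning true. We write $\sigma^x$ for $\sigma$
with the sign of $x$ reversed, and we let $P_i(\sigma)=\{r\in[4]:\sigma(c_{ir})=+1\}$. Two kinds of
sign vectors matter.
\begin{itemize}
\item $\sigma$ is a \emph{test} if $\sigma(y_j)=+1$ for all $j$, and either $P_i(\sigma)=\{1,3\}$ for
all $i$ or $P_i(\sigma)=\{2,4\}$ for all $i$.
\item $\sigma$ is a \emph{play} if each $P_i(\sigma)$ is $\{1,2\}$ or $\{3,4\}$, and $\psi$ is true
when each $u_i$ takes the value $\sigma(c_{i1})$ and each $y_j$ takes the value $\sigma(y_j)$.
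\end{itemize}
No sign vector is both a test and a play. The two properties are expressed by formulas $\Test$ and
$\Play$ of linear size, built with $\wedge$ and $\vee$ from literals over the copies and the variables
$y_j$. Set
$$
\Phi=(\Test\wedge s_1\wedge\dots\wedge s_k)\ \vee\ (\Play\wedge t).
$$

Write $\Phi$ as a binary tree with literals at the leaves. For each internal node $g$ we introduce a
real variable, also denoted by $g$, and call it a \emph{gate}. The children of $g$ are denoted by $g'$
and $g''$. Every node $v$ gets an expression $L_v$. A leaf labeled $x$ or $\neg x$ gets $x$ or $-x$,
respectively, and
$$
L_g=L_{g''}+g^+\ \text{ if $g$ is labeled $\vee$},\qquad
L_g=L_{g'}-g^+\ \text{ if $g$ is labeled $\wedge$}.
$$
Finally, we add a variable $\rho$. The system has one equation for each variable $v$, and the leader
chooses its constant term $b_v\in\R$:
\begin{align}
|x|&=\rho^++b_x &&\text{for each } x\in X_0,\label{eq:main}\\
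|s_i|&=\rho^++c_{i1}^++c_{i2}^++c_{i3}^++c_{i4}^++b_{s_i} &&\text{for each } i\in[k],\label{eq:guard}\\
g&=L_{g'}-L_{g''}+b_g &&\text{for each gate } g,\label{eq:gate}\\
\rho^-&=L_\rt+b_\rho.\label{eq:last}
\end{align}

\paragraph{The matrix.}
Put $z_v=v^+$ and $w_v=v^-$ for every variable $v$. Equations~\eqref{eq:main} and~\eqref{eq:guard}
become
\begin{equation}\label{eq:rows1}
w_x=z_\rho-z_x+b_x,\qquad w_{s_i}=z_\rho+\sum_{r\in[4]}z_{c_{ir}}-z_{s_i}+b_{s_i}.
\end{equation}
Since $v=z_v-w_v$, they give
$$
x=2z_x-z_\rho-b_x\quad(x\in X_0),\qquad s_i=2z_{s_i}-z_\rho-\sum_{r\in[4]}z_{c_{ir}}-b_{s_i}.
$$
By its definition, $L_v$ is a signed sum of one main variable and of terms $z_g$ for distinct gates
$g$ in the subtree of $v$. Substituting the expressions above, we obtain $L_v=\Lambda_v(z)+\beta_v$.
Here $\Lambda_v$ is a linear form with coefficients in $\{-2,\dots,2\}$ that involves no gate outside
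the subtree of $v$, and $\beta_v=\pm b_x$ for some $x\in X$. Given~\eqref{eq:rows1},
equations~\eqref{eq:gate} and~\eqref{eq:last} are therefore equivalent to
\begin{equation}\label{eq:rows2}
w_g=z_g-\Lambda_{g'}(z)+\Lambda_{g''}(z)-(b_g+\beta_{g'}-\beta_{g''}),\qquad
w_\rho=\Lambda_\rt(z)+(b_\rho+\beta_\rt).
\end{equation}
Together, \eqref{eq:rows1} and~\eqref{eq:rows2} read $w=q+Mz$. The matrix $M$ does not depend on $b$
and can be computed in polynomial time, and $b\mapsto q$ is a linear bijection. Hence $M$ is a
Q-matrix if and only if the system~\eqref{eq:main}--\eqref{eq:last} is solvable for every $b$.

The entries of $M$ lie in $\{-4,\dots,4\}$. List $\rho$ first, then $X_0$, then the guards, and then
the gates, with children before their parents. In this order $M$ is bordered triangular, and the
diagonal entries of its triangular block are $\pm1$.

It follows that $\det M_{JJ}=\pm1$ for every index set $J$ with $\rho\notin J$. Now let
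$J=J'\cup\{\rho\}$ with $\rho\notin J'$. The linear system $w=Mz$ has a unique solution, with no sign
constraints imposed, such that $z_\rho=1$, $w_v=0$ for $v\in J'$, and $z_v=0$ for $v\notin J$. By the
Schur complement formula, this solution has $w_\rho=\det M_{JJ}/\det M_{J'J'}$. For $x\in X_0$ we have
$\{z_x,w_x\}=\{0,1\}$, and hence $|z_{s_i}-w_{s_i}|\in\{1,\dots,5\}$. Thus $\Lambda_v(z)\ne0$ for every
leaf $v$. For a gate $g$, the value $z_g$ is either $0$ or $\Lambda_{g'}(z)-\Lambda_{g''}(z)$, so
$\Lambda_g(z)$ equals $\Lambda_{g'}(z)$ or $\Lambda_{g''}(z)$. We conclude that
$w_\rho=\Lambda_\rt(z)\neq0$, so $M$ is nondegenerate.

\paragraph{Half-lines.}
Fix $b$. For any values of the main variables, equations~\eqref{eq:gate} determine the gates uniquely
and continuously, from the leaves upwards. With these values,
$$
L_g=\max\{L_{g'}+b_g,\;L_{g''}\}\ \text{ for a $\vee$-gate},\qquad
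L_g=\min\{L_{g'},\;L_{g''}-b_g\}\ \text{ for a $\wedge$-gate}.
$$
For a formula $\Theta$, let $\widehat\Theta$ be the real function obtained by reading $\vee$ as
$\max$, $\wedge$ as $\min$, and $\neg x$ as $-x$. By induction on the tree,
\begin{equation}\label{eq:error}
|L_\rt-\widehat\Phi|\le\sum_g|b_g| .
\end{equation}
Moreover, $\widehat\Theta$ always equals one of the variables of $\Theta$ up to sign. If these
variables are all nonzero, then $\widehat\Theta>0$ exactly when their signs satisfy $\Theta$.

Let $\Sigma$ be the set of values of $\rho$ and the main variables that satisfy~\eqref{eq:main}
and~\eqref{eq:guard}. The system is solvable if and only if the continuous function
$$
H=L_\rt+b_\rho-\rho^-
$$
has a zero on $\Sigma$. For a sign vector $\sigma$ and a real $\lambda\ge0$, define the
\emph{magnitudes}
$$
m^\sigma_x(\lambda)=\lambda+b_x\quad(x\in X_0),\qquad
m^\sigma_{s_i}(\lambda)=\lambda+b_{s_i}+\sum_{r\in P_i(\sigma)}(\lambda+b_{c_{ir}}).
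$$
Each of them is an increasing affine function of $\lambda$. Let $\lambda_\sigma$ be the least
$\lambda\ge0$ at which all of them are nonnegative. For $\lambda\ge\lambda_\sigma$, let
$p_\sigma(\lambda)$ be the point with $\rho=\lambda$ and $x=\sigma(x)\,m_x^\sigma(\lambda)$ for all
$x\in X$. These points form a half-line $R_\sigma\subseteq\Sigma$. All magnitudes tend to infinity
along $R_\sigma$, so~\eqref{eq:error} gives
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}H(p_\sigma(\lambda))=
\begin{cases}
+\infty&\text{if $\sigma$ satisfies $\Phi$},\\
-\infty&\text{otherwise}.
\end{cases}
\end{equation}
Thus the leader has no influence on the limit of $H$ along a half-line, although he does influence
which half-lines meet.

\begin{lemma}\label{lem:ivt}
Suppose that $\sigma$ satisfies $\Phi$. Then the system is solvable in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda_\sigma=0$;
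\item[(ii)] $m_x^\sigma(\lambda)=0$ for some $\lambda\ge\lambda_\sigma$ and some $x\in X$ such that
$\sigma^x$ does not satisfy $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ivt}]
By~\eqref{eq:limit}, $H$ is unbounded from above on $R_\sigma$. By the intermediate value theorem, it
is enough to find a half-line in $\Sigma$ that meets $R_\sigma$ and on which $H$ is unbounded from
below.

In case (i), start at $p_\sigma(0)$, keep the main variables fixed, and let $\rho$ tend to $-\infty$.
As $\rho^+=0$ throughout, we stay in $\Sigma$, and $H$ tends to $-\infty$.

In case (ii), the magnitudes for $\sigma$ and $\sigma^x$ agree at $\lambda$. Indeed, their definitions
differ only if $x$ is a copy, and then only by the term $\lambda+b_x=0$. Hence
$\lambda\ge\lambda_{\sigma^x}$ and $p_{\sigma^x}(\lambda)=p_\sigma(\lambda)$. By~\eqref{eq:limit},
$R_{\sigma^x}$ is the required half-line.
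\end{proof}

\paragraph{The follower's strategy.}
Suppose that $\psi$ is a yes-instance, and assume for contradiction that the system has no solution
for some $b$.

Let $\sigma$ be either of the two tests in which the switch and all guards are positive. Then $\sigma$
satisfies $\Phi$, while $\sigma^x$ does not satisfy $\Phi$ for any $x\ne t$. To see this, note that
reversing a copy or a variable $y_j$ yields neither a test nor a play, and that reversing a guard
yields a test with a negative guard.

By Lemma~\ref{lem:ivt}(i) we have $\lambda_\sigma>0$, so some magnitude vanishes at $\lambda_\sigma$.
By Lemma~\ref{lem:ivt}(ii), only the magnitude of $t$ can vanish. Therefore both tests have
$\lambda_\sigma=\lambda^*$, where $\lambda^*=-b_t>0$, and all of their other magnitudes are positive
at $\lambda^*$. Writing $a_{ir}=\lambda^*+b_{c_{ir}}$ and $e_i=\lambda^*+b_{s_i}$, we get
$e_i+a_{i1}+a_{i3}>0$ and $e_i+a_{i2}+a_{i4}>0$ for every $i$. Now we use the balance identity
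$$
(e_i+a_{i1}+a_{i2})+(e_i+a_{i3}+a_{i4})=(e_i+a_{i1}+a_{i3})+(e_i+a_{i2}+a_{i4}).
$$
Its right-hand side is positive, so one of the two terms on the left is positive. Set $u_i$ to true if
the first term is positive, and to false otherwise.

Since $\psi$ is a yes-instance, these values extend to a satisfying assignment. Let $\pi$ be the play
that encodes this assignment and in which the switch and all guards are positive. The magnitudes of
the variables in $X_0$ do not depend on the sign vector, so they are nonnegative at $\lambda^*$. By the
choice of $u_i$, we also have $m^\pi_{s_i}(\lambda^*)>0$ for every $i$. Hence
$\lambda^*\ge\lambda_\pi$. Furthermore, $m_t^\pi(\lambda^*)=0$, and $\pi$ satisfies $\Phi$ whereas
$\pi^t$ does not. By Lemma~\ref{lem:ivt}(ii) the system is solvable, a contradiction. Thus $M$ is a
Q-matrix.

\paragraph{The leader's strategy.}
Conversely, suppose that some assignment $\alpha$ to $u_1,\dots,u_k$ has no satisfying extension. For
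each $i$, the leader sets $b_{c_{ir}}=2$ for the two copies that stand for the value $\alpha_i$, and
he sets $b_{s_i}=-4$. He also sets $b_t=-1$. All remaining constants are $0$.

Assume that the system has a solution. The equation of $t$ gives $\rho^+=|t|+1>0$, so $\rho^-=0$. By
\eqref{eq:last} and~\eqref{eq:error},
\begin{equation}\label{eq:zero}
0=\widehat\Phi=\max\Big\{\min\big\{\widehat{\Test},s_1,\dots,s_k\big\},\
\min\big\{\widehat{\Play},t\big\}\Big\}.
\end{equation}
By~\eqref{eq:main}, the two copies that stand for $\alpha_i$ have absolute value $|t|+3$. The other
copies and the variables $y_j$ have absolute value $|t|+1$. In particular, none of them is zero, and
so $\widehat{\Test}$ and $\widehat{\Play}$ are nonzero. One of the two minima in~\eqref{eq:zero}
equals $0$, which leaves two cases.
\begin{itemize}
\item $\widehat{\Test}>0$ and $s_i=0$ for some $i$. The signs form a test, so exactly one copy for
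each value of $u_i$ is positive. Then~\eqref{eq:guard} gives
$|s_i|=(|t|+1)+(|t|+3)+(|t|+1)-4>0$, a contradiction.
\item $\widehat{\Play}>0$ and $t=0$. The signs form a play, so they encode a satisfying assignment,
and this assignment differs from $\alpha$ on some $u_i$. For this $i$ both positive copies
equal~$1$. Then~\eqref{eq:guard} gives $|s_i|=1+1+1-4<0$, again a contradiction.
\end{itemize}
Hence $M$ is not a Q-matrix. This proves the claim for \QM.

\paragraph{Feasibility.}
For any $b$, take a sign vector $\sigma$ that satisfies $\Phi$, such as a test with positive guards.
By~\eqref{eq:limit}, we have $L_\rt+b_\rho>0$ at $p_\sigma(\lambda)$ when $\lambda$ is large. Let $z$
consist of the positive parts of all variables, including the gates, at this point. Then $q+Mz$ has
the entry $v^-$ for each $v\ne\rho$ and the entry $L_\rt+b_\rho$ for $\rho$, so it is nonnegative. Thus
$\LCP(q,M)$ is feasible for every $q$, and our matrix $M$ is a Q$_0$-matrix if and only if it is a
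Q-matrix.
\end{proof}

As the entries of $M$ are bounded by a constant, Theorem~\ref{thm:main} also holds when the input is
written in unary.

\section{Piecewise Linear Maps}\label{sec:maps}
Since $M$ is a Q-matrix exactly when $F_M$ is surjective, our result carries over to other ways of
presenting a piecewise linear map. We consider two of them. The translation in part (ii) is the usual
one between LCPs and absolute value equations~\citep{MM06}.

\begin{theorem}\label{thm:maps}
The following problems are $\Pi_2^P$-complete:
\begin{itemize}
\item[(i)] given rational matrices $W_1,W_2$ and rational vectors $d_1,d_2$, decide whether the ReLU
network $x\mapsto W_2(W_1x+d_1)^++d_2$ is surjective;
\item[(ii)] given a rational square matrix $A$, decide whether $Ax+|x|=b$ is solvable for every $b$.
\end{itemize}
\end{theorem}

\begin{proof}
We treat the two problems in turn.

\paragraph{Part (i).}
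Prescribing a weak sign for each coordinate of $W_1x+d_1$ defines a polyhedron on which the network is
affine. So the image is a finite union of polyhedra of polynomial vertex complexity, and membership
in the image is in NP. By Lemma~\ref{lem:short}, the problem is in $\Pi_2^P$. Hardness follows from
Theorem~\ref{thm:main}, because $F_M(x)=(-x)^+-Mx^+$ is a network of this form.

\paragraph{Part (ii).}
The map $Ax+|x|=(I+A)x^++(I-A)(-x)^+$ is a ReLU network, which gives the upper bound. For hardness,
let $M$ be an integer matrix. It is a Q-matrix if and only if $2M$ is, and
$2F_{2M}(x)=(I-2M)|x|-(I+2M)x$. The determinant of $I-2M$ is odd, so this matrix is invertible. Thus
$M$ is a Q-matrix if and only if $A=-(I-2M)^{-1}(I+2M)$ is a yes-instance.
\end{proof}

\section{Strategic Stability}\label{sec:stable}
We now turn to two-player games in strategic form. Let $x$ and $y$ denote mixed strategies of the row
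player and the column player in a game $G$. A \emph{tremble} is a pair $\tau=(\delta,\eta)$ of
nonnegative vectors, indexed by the rows and the columns, each with sum less than $1$. In the game
$G(\tau)$ the players are restricted to strategies $x\ge\delta$ and $y\ge\eta$. Such a pair is an
equilibrium of $G(\tau)$ if and only if every row $i$ with $x_i>\delta_i$ is a best reply to $y$, and
every column $h$ with $y_h>\eta_h$ is a best reply to $x$.

\begin{definition}[Kohlberg and Mertens~\citep{KM86}]
A closed set $S$ of Nash equilibria of $G$ is \emph{prestable} if for every $\varepsilon>0$ and every
sufficiently small strictly positive tremble $\tau$, the game $G(\tau)$ has an equilibrium within
distance $\varepsilon$ of $S$. An inclusion-minimal prestable set is \emph{stable}.
\end{definition}

We study the following problem.
\begin{itemize}
\item {\sc Stability}: Given a two-player game with rational payoffs and a column $j$, is there a
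stable set in which the column player always plays $j$ with probability $1$?
\end{itemize}
Let $S_j$ be the set of all Nash equilibria with $y_j=1$; this set is a polytope. By compactness, the
intersection of a chain of prestable sets is prestable, so by Zorn's lemma every prestable set
contains a stable set. Hence {\sc Stability} asks whether $S_j$ is prestable.

\begin{theorem}\label{thm:stable}
{\sc Stability} is $\Pi_2^P$-complete, even when all payoffs are in $\{-4,\dots,4\}$ and $S_j$ is a
connected component of the set of Nash equilibria.
\end{theorem}

\begin{proof}
We first establish the upper bound and then reduce from \QM.

\paragraph{Membership.}
For a set of rows $I$ and a set of columns $J$, let $\Gamma_{IJ}$ consist of all tuples
$(\delta,\eta,x,y)$ such that
\begin{itemize}
\item $x$ and $y$ are mixed strategies with $0\le\delta\le x$ and $0\le\eta\le y$;
\item $x_i=\delta_i$ for $i\notin I$, and $y_h=\eta_h$ for $h\notin J$;
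\item all rows in $I$ are best replies to $y$, and all columns in $J$ are best replies to $x$.
\end{itemize}
These sets are polytopes of polynomial facet complexity. A pair $(x,y)$ is an equilibrium of $G(\tau)$
if and only if $(\tau,x,y)$ lies in one of them. Call $(I,J)$ \emph{relevant} if $\Gamma_{IJ}$ meets
$\{0\}\times S_j$. Let $T_{IJ}$ be the projection of $\Gamma_{IJ}$ to the coordinates of $\tau$, and let
$K_{IJ}$ be the cone generated by $T_{IJ}$. We claim that $S_j$ is prestable if and only if the cones
$K_{IJ}$ of the relevant pairs cover the nonnegative orthant.

Suppose that $S_j$ is prestable. By compactness, the polytopes of the irrelevant pairs keep a positive
distance from $\{0\}\times S_j$. So every sufficiently small positive tremble lies in $T_{IJ}$ for a
relevant pair. The relevant cones thus cover the open orthant and, being closed, also its closure.

Conversely, suppose that they cover the orthant. For a relevant pair, $T_{IJ}$ is a polytope that
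contains $0$, so it agrees with $K_{IJ}$ on a ball around $0$. Let $\theta_0>0$ be a radius that works
for all relevant pairs. Consider a tremble $\tau$ of norm $\theta\theta_0$ with $0<\theta<1$. Some
relevant $\Gamma_{IJ}$ contains a point $(\tau/\theta,x,y)$, as well as a point $(0,x^*,y^*)$ with
$(x^*,y^*)\in S_j$. By convexity, $\theta(x,y)+(1-\theta)(x^*,y^*)$ is an equilibrium of $G(\tau)$. Its
distance from $S_j$ is $O(\theta)$, which proves the claim.

Each cone $K_{IJ}$ is generated by the projections of the vertices of $\Gamma_{IJ}$, so it has
polynomial vertex complexity. By Lemma~\ref{lem:short}, it suffices to check vectors $\tau\ge0$ of
polynomial encoding length. For such a vector we guess $(I,J)$, and verify by linear programming that
this pair is relevant and that $\theta\tau\in T_{IJ}$ for some $\theta>0$. So the problem is in
$\Pi_2^P$.

\paragraph{Hardness.}
Let $M$ be a nondegenerate $N\times N$ matrix with entries in $\{-4,\dots,4\}$. Our game has rows
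$0,1,\dots,N$. It has a column $0$ and three columns $h,h',h''$ for each $h\in[N]$. The payoffs are as
follows, with the row player's payoff listed first and with $[i=h]$ equal to $1$ if $i=h$ and to $0$
otherwise.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
\toprule
& column $0$ & column $h$ & column $h'$ & column $h''$\\
\midrule
row $0$ & $(0,\,1)$ & $(0,\,0)$ & $(0,\,-1)$ & $(0,\,-1)$\\
row $i\in[N]$ & $(0,\,0)$ & $(-M_{ih},\,[i=h])$ & $(-[i=h],\,-1)$ & $([i=h],\,-1)$\\
\bottomrule
\end{tabular}
\end{center}
We ask about column $j=0$. Each column $h\in\{0,\dots,N\}$ earns $x_h$, so the column player wants to
imitate the row player. The columns $h'$ and $h''$ are never best replies, and therefore
$y_{h'}=\eta_{h'}$ and $y_{h''}=\eta_{h''}$ in every equilibrium of $G(\tau)$. For a strategy $y\ge\eta$
with this property, define $z,q(\eta)\in\R^N$ by
$$
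z_h=y_h-\eta_h,\qquad q(\eta)_i=\sum_{h\in[N]}M_{ih}\eta_h+\eta_{i'}-\eta_{i''},
$$
and let $w=q(\eta)+Mz$. Against $y$, row $0$ earns $0$ and each row $i\in[N]$ earns $-w_i$.

We use the following observation.
\begin{itemize}
\item[$(\ast)$] If $\delta_i<1/(N+1)$ for all $i$, and $(x,y)$ is an equilibrium of $G(\tau)$ with
$y_0>\eta_0$, then $z$ solves $\LCP(q(\eta),M)$.
\end{itemize}
Indeed, let $h\in\{0,\dots,N\}$ satisfy $y_h>\eta_h$. Column $h$ is a best reply, so
$x_h=\max_ix_i\ge1/(N+1)>\delta_h$, and hence row $h$ is a best reply. For $h=0$ this gives $w\ge0$.
For each $h$ with $z_h>0$ it then gives $w_h=0$.

If $z$ solves $\LCP(q,M)$ and has support $J$, then $z_J=-M_{JJ}^{-1}q_J$. Hence there is a constant
$\kappa$, depending only on $M$, such that every solution satisfies $\|z\|\le\kappa\|q\|$.
Applying~$(\ast)$ with $\tau=0$, we see that every Nash equilibrium with $y_0>0$ has $z=0$, and so
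$y_0=1$. Thus $S_0$ is both open and closed in the set of Nash equilibria. It consists of the pairs
with $y_0=1$ and $x_0=\max_ix_i$, so it is nonempty and convex, and it is a connected component.

Suppose that $M$ is a Q-matrix, and let $\tau$ be a small positive tremble. Take a solution $z$ of
$\LCP(q(\eta),M)$, and let $J$ consist of $0$ and the support of $z$. Set $y_h=\eta_h+z_h$,
$y_{h'}=\eta_{h'}$ and $y_{h''}=\eta_{h''}$ for $h\in[N]$, and put the remaining probability on
column~$0$. Set $x_i=\delta_i$ for $i\notin J$, and split the remaining probability equally among the
rows in $J$. For small $\tau$ these strategies are allowed in $G(\tau)$, and the entries of $x$ on $J$
are its largest ones. So all columns in $J$ are best replies. All rows in $J$ earn $0$ and no row earns
more, so they are best replies as well. Hence $(x,y)$ is an equilibrium of $G(\tau)$. It is within
distance $O(\|\tau\|)$ of the point of $S_0$ in which the row player mixes uniformly over $J$. Thus
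$S_0$ is prestable.

Conversely, suppose that $\LCP(q,M)$ has no solution for some $q$. We can choose a strictly positive
vector $\eta^*$ with $q(\eta^*)=q$, because the differences $\eta^*_{i'}-\eta^*_{i''}$ are arbitrary.
For small $\theta>0$, consider the tremble with $\eta=\theta\eta^*$ and $\delta_i=\theta$ for all $i$.
Then $q(\eta)=\theta q$, and $\LCP(\theta q,M)$ has no solution either. By~$(\ast)$, every equilibrium
of $G(\tau)$ has $y_0=\theta\eta_0^*$. As $\theta$ tends to $0$, these equilibria stay far from $S_0$,
so $S_0$ is not prestable. Hardness now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Open Problems}
We have determined the complexity of deciding whether a linear complementarity problem is solvable
for all right-hand sides, and of deciding strategic stability in two-player games. Both problems are
complete for the second level of the polynomial hierarchy. This explains why the search for a simple
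description of Q-matrices has succeeded only within special classes.

Our matrices are far from symmetric. For symmetric $M$, the Q-property says that the quadratic program
$\min_{z\ge0}\frac12z^\top Mz+q^\top z$ has a Karush--Kuhn--Tucker point for every $q$, and we do not
know whether this case is equally hard.

We also allowed the leader to change the right-hand side only. If he may perturb $M$ slightly as well,
the question becomes whether $M$ lies in the interior of the set of Q-matrices; the counterpart for
games is robustness to arbitrary small changes of the payoffs. Our proof does not cover these
problems. Finally, Theorem~\ref{thm:stable} concerns a set of equilibria, and it would be interesting
to know the complexity of deciding whether a single equilibrium of a two-player game forms a stable
set.

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:short}}
Let $p\in P\setminus(K_1\cup\dots\cup K_r)$. For each $j\in[r]$, choose an inequality
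$a_j^\top x\le\gamma_j$ of encoding length at most $\varphi$ that is valid for $K_j$ and is violated by
$p$. Consider the polyhedron
$$
P'=\big\{(x,\varepsilon)\in\R^{N+1}:\ x\in P,\ \ \varepsilon\le1,\ \
a_j^\top x\ge\gamma_j+\varepsilon\ \text{ for all } j\in[r]\big\}.
$$
It has facet complexity $O(\varphi)$, and it contains $(p,\varepsilon)$ for some $\varepsilon>0$. By the
relation between facet and vertex complexity stated in Section~\ref{sec:model}, we can write
$P'=\mathrm{conv}(V)+\mathrm{cone}(W)$, where all vectors in $V$ and $W$ have encoding length
$O(N^2\varphi)=O(\varphi^3)$.

The last coordinate is bounded from above on $P'$, so it is nonpositive for every vector in $W$.
Consequently, some $(x,\varepsilon)\in V$ has $\varepsilon>0$. This point $x$ lies in $P$ and satisfies
$a_j^\top x>\gamma_j$ for every $j$, so it lies in none of $K_1,\dots,K_r$. \hfill\qed

\end{document}
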